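\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\J}{\mathcal J}
\newcommand{\U}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\Ap}{\Delta_{\mathcal A}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}

\begin{document}

\title[Values of the quantum $\mathfrak{sl}_3$ Alexander polynomial]{Seifert and Fox--Milnor Theorems for the Quantum $\mathfrak{sl}_3$ Alexander Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harper's invariant $\Delta_{\mathfrak{sl}_3}$ is a non-abelian, two-variable refinement of the Alexander polynomial. We determine all of its values on knots with Alexander polynomial one. They form a coset of an explicit ideal, and every one of them is attained by a ribbon knot. In particular, the Conway knot has the same invariant as a ribbon knot. For an arbitrary knot $\K$, we show that every polynomial with the right symmetry and Alexander specialization that agrees with $\Delta_{\mathfrak{sl}_3}(\K)$ modulo a suitable power of $6$ is attained in the smooth concordance class of $\K$.
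\end{abstract}

\maketitle

\section{Introduction}

\subsection{An overview of realization problems}
Seifert determined which polynomials are Alexander polynomials of knots \cite{Seifert}. Fox and Milnor showed that the polynomial of a slice knot has the form $g(t)g(t^{-1})$ \cite{FM}, and Terasaka realized every such product with $g(1)=1$ by a ribbon knot \cite{Terasaka}. These theorems say what the polynomial can be, and exactly how much it knows about sliceness. We know of no comparable description for a non-abelian quantum knot polynomial.

Harper constructed a polynomial $\Delta_{\mathfrak{sl}_3}$ in two variables from quantum $\mathfrak{sl}_3$ at a fourth root of unity \cite{H}. It specializes to the Alexander polynomial $\Ap$ and bounds the genus \cite{LV}. It also separates the Conway knot, which is not smoothly slice \cite{Pic}, from its ribbon mutant, the Kinoshita--Terasaka knot. This led Harper to ask whether the invariant obstructs sliceness, for instance through a condition of Fox--Milnor type \cite[Question~1.5]{H}.

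\subsection{Main results}
We write $\Delta=\Delta_{\mathfrak{sl}_3}$. In terms of Harper's variables $t_1,t_2$, set $X_1=-t_1^2$, $X_2=-t_2^2$, $X_3=(t_1t_2)^{-2}$, and
\[
w=\prod_i(1+X_i),\qquad u=-\Bigl(1+\sum_iX_i\Bigr)\Bigl(1+\sum_iX_i^{-1}\Bigr).
\]
The polynomial $\Delta(\K)$ has integer coefficients and is invariant under permutations and simultaneous inversion of the $X_i$ \cite{GHKST,GK,H}. Equivalently, it lies in $\Lambda=\Z[u,w]$. By \cite[Theorem~1.2]{H}, setting $w=0$ gives the Conway polynomial, with $u$ the square of the Conway variable.

We write $\K\le\K'$ if there is a ribbon concordance from $\K$ to $\K'$. The unknot is $\U$, so $\U\le\K'$ means that $\K'$ is ribbon.

\begin{Theorem}\label{thm:main}
Let $\fa=\bigl(6,\ u-w,\ 2w(w+1)\bigr)\subset\Lambda$, and fix a knot $\K$ with $\Ap(\K)=1$. For $P\in\Lambda$ the following are equivalent:
\begin{enumerate}
\item $P=\Delta(\K')$ for a knot $\K'$ with $\Ap(\K')=1$;
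\item $P=\Delta(\K')$ for a knot $\K'\ge\K$ with $\Ap(\K')=1$;
\item $P\in1+2w\,\fa$.
\end{enumerate}
\end{Theorem}

Taking $\K=\U$, and then taking $P=1$, answers Harper's question in the case that motivated it.

\begin{Corollary}
Every knot with Alexander polynomial one, including the Conway knot, has the same invariant $\Delta$ as a ribbon knot. It is also smoothly concordant to a knot with $\Delta=1$. In particular, $\Delta$ does not detect the unknot.
\end{Corollary}

Our second theorem applies to all knots.

\begin{Theorem}\label{thm:open}
For every knot $\K$ there is an integer $k$ such that every element of $\Delta(\K)+6^kw\Lambda$ equals $\Delta(\K')$ for some $\K'\ge\K$. For knots with $\Delta(\K)\equiv1\pmod2$, one $k$ works for all $\K$.
\end{Theorem}

Thus, among polynomials with a given Alexander specialization, the values on a concordance class form an open set in the $6$-adic topology. Once the classical Fox--Milnor condition holds, ribbon knots satisfy no further polynomial identity among the coefficients of $\Delta$.

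\subsection{Relation to other work}
The closest earlier result is due to Garoufalidis and Teichner. They determined the values of the 2-loop invariant on knots with Alexander polynomial one and realized them by ribbon knots \cite{GT}. For finite type invariants see Ng \cite{Ng}. Those results concern finitely many orders of a perturbative expansion. We use the claspers of \cite{GT} at the prime $2$, but exact equality of polynomials needs a different method.

That method is to tie a knot along an unknotted curve $\eta$. For suitable companions, the change in $\Delta$ is a linear function of the HOMFLY skein class of $\eta$. We then find two braids whose insertions into $\eta$ change this class \emph{additively}. The first is a central twist acting unipotently, a device that also appears in Venkataramana's work on Burau representations \cite{Venk}. The second works modulo $3$.

We use three values of $\Delta$ from the tables in \cite{H}. Theorem~\ref{thm:main} also uses the integral loop expansion of Fang and Zhou \cite{FZ}.

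\subsection{Further questions}
When $\Ap\neq1$, we do not determine the congruences at $2$ and $3$. Our results leave room for an obstruction of that kind.

\begin{Question}
Which congruences does $\Delta$ satisfy on slice knots with a given nontrivial Alexander polynomial?
\end{Question}

\begin{Question}
Does every knot with Alexander polynomial one share $\Delta_{\mathfrak g}$ with a ribbon knot, for every simple $\mathfrak g$?
\end{Question}

\subsection{Structure of paper}
Section~\ref{sec:loops} develops the skein calculus and the satellite formula. Section~\ref{sec:switch} introduces the additive insertions, and Section~\ref{sec:open} proves Theorem~\ref{thm:open}. Section~\ref{sec:two} proves the necessary congruences and realization modulo powers of $2$. Section~\ref{sec:three} treats the prime $3$, and Section~\ref{sec:end} proves Theorem~\ref{thm:main}. Two computations are deferred to Appendices~\ref{app:switch} and~\ref{app:trace}.

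\section{Loops and satellites}\label{sec:loops}

\subsection{The ring of values}
Let $\zeta=\sqrt{-1}$. Let $V(\lambda)$ be the eight-dimensional weight module of highest weight $\lambda$ from \cite[Section~4]{H}, and let $\square$ be the three-dimensional module, with weights $\varepsilon_1,\varepsilon_2,\varepsilon_3$. Put $y_i=\zeta^{2\langle\lambda-\rho,\varepsilon_i\rangle}$, so that $X_i=y_i/y_{i+1}$ with indices modulo $3$. Define
\[
e=-\sum y_i,\qquad \bar e=-\sum y_i^{-1},\qquad f=e^2+2\bar e=\sum y_i^2.
\]
The bar involution of $R=\Z[e,\bar e]$ exchanges $e$ and $\bar e$. With $s=e^3+\bar e^3$, $\pi=f\bar f$ and $\tau=f^3+\bar f^3$, we have $w=e\bar e-1$, $u=s+5w-2$, and
\begin{equation}\label{eq:ids}
u-w+6=fe+\bar f\bar e,\qquad w(w-2)=\pi+3-2(fe+\bar f\bar e).
\end{equation}
The tables in \cite{H} give
\begin{align}
\Delta(\mathsf{3_1})&=1+u-3w+w^2=\pi-2-fe-\bar f\bar e,\label{eq:31}\\
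\Delta(\mathsf{5_2})&=1+2u-8w+6w^2\equiv1-fe-\bar f\bar e\pmod3,\label{eq:52}\\
\Delta(\mathsf{11_{n42}})&=1-12w+10w^2+2uw+12w^3\equiv1+\pi-\bar f^2e-f^2\bar e\pmod3.\label{eq:KT}
\end{align}
The invariant is multiplicative under connected sum. By the symmetries in \cite[Section~6.2]{H}, it is unchanged when $\J$ is replaced by its reversed mirror image $-\J$.

The subring $\Lambda'=\Z[\pi,\tau]$ consists of the polynomials $g(X_1^2,X_2^2)$ with $g\in\Lambda$. Modulo $w$ we have $\pi=2s+5$ and $\tau=s^2+14s+22$. Hence
\begin{equation}\label{eq:sub}
2\Lambda\subset\Lambda'+w\Lambda.
\end{equation}
Let $\Tr g$ be the sum of $g$ over the four sign changes of $(y_1,y_2,y_3)$ that preserve $y_1y_2y_3=1$. This map is $\Z[f,\bar f]$-linear, sends $\Lambda$ to $\Lambda'$, and satisfies $\Tr w=8$.

\begin{Lemma}\label{lem:trace}
For every $m\ge1$, the ideal $\Tr(w^m\Lambda)$ of $\Lambda'$ contains a power of $2$.
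\end{Lemma}
\begin{proof}
Otherwise the ideal vanishes at a point $y$ over an algebraically closed field of characteristic different from $2$. Let $w_1,\dots,w_4$ be the values of $w$ at the sign changes of $y$. Since $\sum w_i^j=0$ for all $j\ge m$, each nonzero value occurs with a multiplicity that vanishes in the field. So $\sum w_i=0$, contradicting $\Tr w=8$.
\end{proof}

\subsection{Links colored by the fundamental representation}
Let $L\subset S^3\setminus\K$ be an oriented link. Its \emph{winding number} is its total linking number with $\K$. Color $\K$ by $V(\lambda)$, with framing zero, and cut it open. Color $L$ by $\square$. Let $W(L)$ be the resulting scalar multiplied by $(-1)^{|L|}\theta^{-\mathrm{writhe}(L)}$, where $\theta=\zeta^{8/3}$ is the twist of $\square$. Then $W(\varnothing)=\Delta(\K)$, and reversing $L$ applies the bar involution. The $R$-matrices have entries that are Laurent polynomials in roots of the $y_i$ with algebraic integer coefficients, so congruences between values of $W$ make sense.

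The Hecke relation becomes
\begin{equation}\label{eq:skein}
W(L_+)+W(L_-)=2W(L_0),
\end{equation}
and a trivial circle contributes the factor $1$. So does any link in a ball missing $\K$, and any small circle around a strand of $L$. In terms of tangles:
\begin{itemize}
\item a crossing of parallel strands is $\sigma=1+N$, where $N^2=0$, and closing one strand of $N$ gives zero;
\item a full twist of antiparallel strands is $r=2E-1$, where $E$ is the cup-cap tangle, $E^2=E$ and $r^2=1$.
\end{itemize}

A \emph{bundle} is a set of parallel strands of $\K$ and $L$, with any orientations. Let $c,\bar c$ be the operators given by a loop of $L$ around the bundle, in its two orientations. Let $x$ take one further upward strand of $L$ once around the bundle. On $V(\lambda)$ we have $c=e$ and $\bar c=\bar e$, and $x$ has eigenvalues $-y_i$.

\begin{Lemma}\label{lem:bundle}
Consider a bundle containing $n$ strands of $\K$, counted with sign.
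\begin{enumerate}
\item Suppose that an encircling link, or a $0$-framed knot tied in the bundle, acts on $V(\lambda)$ by $g(e,\bar e)$. Then it acts on the bundle by $g(c,\bar c)$.
\item $c^2+2\bar c=f_n$ and $\bar c^2+2c=\bar f_n$, where $f_n=\sum y_i^{2n}$. In particular $f_0=3$.
\item $x^3-cx^2-\bar cx+1=0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The statements are natural, and a module embeds in its tensor product with $V(\lambda)\otimes V(\lambda)^*$. So we may assume that the bundle contains strands of $\K$. Give these independent colors. For generic colors the bundle is a direct sum of modules $V(\mu)$. On these (1) and (3) are clear, and (2) is the value of $f$ at $\mu$. The general case follows by continuity.

Strands of $L$ in the bundle multiply $c$ and $x$ by a normalizing cube root of unity, and $\bar c$ by its inverse. This preserves (1) and (3). In (2) it cancels the contribution of the weights of those strands.
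\end{proof}

A link in a thin solid torus around a meridian of $\K$ multiplies $W$ by a scalar, its \emph{value}. Let $\LL_n$ be the $\Z$-span of the values of such links with winding number $n$. Then $\LL_m\LL_n\subset\LL_{m+n}$.

The closure $\ell_k$ of $x^k$ has $\ell_0=1$, $\ell_1=e$ and $\ell_{-1}=\bar e$. By Lemma~\ref{lem:bundle}(3), $\ell_2=e^2$, $\ell_3=e^3+w$, and $\ell_k\equiv e^k$ modulo $w$. The skein relation expresses any link in the solid torus by products of the $\ell_k$ with the same winding number \cite{Turaev}, with coefficients summing to $1$. Therefore
\begin{equation}\label{eq:wind}
\text{a link of winding number $n$ has value in }e^n+wR,\qquad w\in\LL_0\cap\LL_3\cap\LL_{-3}.
\end{equation}
Here $e^{-1}$ means $\bar e$.

\subsection{Spirals, longitudes and bands}
An antiparallel pair of curves, minus the empty link, is a curve colored by the adjoint module $V(\rho)$. We have $V(\lambda)\otimes V(\rho)=\bigoplus V(\lambda+\beta)$, where $\beta$ runs over the six roots and twice over $0$. Adding $\beta$ to $\lambda$ changes the signs of the $y_i$, and each of the four sign changes occurs twice.

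The modified dimension is $1/w$ \cite[Example~6.3]{H}. That is, the projection of $V(\lambda)\otimes M$ onto a summand $V(\mu)$ has partial trace $w(\lambda)/w(\mu)$ \cite{GPT}. This gives the following.

\begin{Lemma}\label{lem:long}
Let $\Gamma$ be a linear combination of links with $W(\Gamma)=wg$. Add an adjoint-colored $0$-framed longitude, in a tubular neighborhood of $\K$ disjoint from $\Gamma$. Then $W$ becomes $2w\Tr g$.
\end{Lemma}

\begin{Lemma}\label{lem:spiral}
For $a\ge1$, let $\Phi_a$ be the value of the adjoint-colored curve that spirals $a$ times around $\K$. The elements $\Phi_a$ and $\Phi_a\Phi_b$ span $w\Lambda$ over $\Z$.
\end{Lemma}
\begin{proof}
The full twist on $V(\lambda)\otimes V(\rho)$ has eigenvalues $X_i^{\pm1}$ for the roots and $-1$ for $\beta=0$. Since $V(\rho)$ has quantum dimension zero,
\[
\Phi_a=\sum_i\bigl(X_i^a+X_i^{-a}-2(-1)^a\bigr)\prod_{j\ne i}\frac{1+X_j}{1-X_j}
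=w\,(\chi_{a-1}-2\chi_{a-2}+2\chi_{a-3}-\cdots).
\]
Here $\chi_j=\sum_i(X_i^{j+1}-X_i^{-j-1})/\sum_i(X_i-X_i^{-1})$ is the character of highest weight $j\rho$. So the span in question is that of the $w\chi_j$ and the $w^2\chi_i\chi_j$.

Filter $\Lambda$ by the hexagons whose vertices are $n$ times the roots. An element of the $n$-th layer is determined by its coefficients along one edge, which form a palindrome. Along that edge $\chi_j$ is $1+t+\dots+t^j$. The products of two such polynomials with $i+j=n$ span all palindromes of degree $n$. Thus the $\chi_i\chi_j$ span $\Lambda$. Finally, modulo $w$ the character $\chi_{2j}$ is monic of degree $j$ in $u$.
\end{proof}

The next lemma is a form of the cutting property of Kirby colors \cite{DGP}.

\begin{Lemma}\label{lem:cut}
Inserting $z=(c+1)(\bar c+1)-4$ around two antiparallel strands of $\K$ has the same effect as cutting this band and multiplying by $8w$. Consequently, for every $\K$ there are $m\ge1$ and a combination of links of winding number zero with $W=8^mw^{2m}$.
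\end{Lemma}
\begin{proof}
The rest of the diagram is an endomorphism $T$ of $V(\lambda)\otimes V(\lambda)^*$. As $V(\lambda)$ is projective for generic $\lambda$, we may deform $T$ to an endomorphism of $V(\lambda+\epsilon)\otimes V(\lambda)^*=\bigoplus_\beta V(\rho+\beta+\epsilon)$, with $\epsilon$ small and generic.

The two summands with $\beta=\pm\rho$ give the same value $(a,\bar a)$ of $(e,\bar e)$, and it tends to $(1,1)$ with $\epsilon$. Put $z_\epsilon=(c+a)(\bar c+\bar a)-4$. Lemma~\ref{lem:bundle}(2) gives $(c-a)z_\epsilon=0$. So $z_\epsilon$ vanishes on the other summands and equals $4(a\bar a-1)$ on these two. The closure of $z_\epsilon T$ is therefore $4w(\lambda+\epsilon)(T_\rho+T_{-\rho})$, where $T_{\pm\rho}$ are the eigenvalues of $T$ on them.

At $\epsilon=0$, the submodule $V(2\rho)$ contains the trivial submodule, and the quotient $V(0)$ maps onto the trivial quotient. Hence both eigenvalues tend to the invariant of the cut link.

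For the last statement, one band move replaces a knot by the connected sum of a Hopf link with the result of a chosen crossing change. So $m$ band moves turn $\K$ into a connected sum of $m$ Hopf links, each of which has $\Delta=w$.
\end{proof}

\subsection{The satellite formula}
Let $\eta\subset S^3\setminus\K$ be unknotted in $S^3$, with winding number $n$. Let $\K(\eta,\J)$ be obtained by tying the strands through $\eta$ into the $0$-framed knot $\J$. Its Alexander polynomial is $\Ap(\K)(t)\,\Ap(\J)(t^n)$. If $\J$ is ribbon, then $\K\le\K(\eta,\J)$.

The ring $R$ is free over $\Z[f,\bar f]$ with basis $1,e,\bar e,e\bar e$. Lemma~\ref{lem:bundle} now gives the following.

\begin{Proposition}\label{prop:sat}
If $\Delta(\J)=a_0+a_1e+\bar a_1\bar e+a_2e\bar e$ with $a_i\in\Z[f,\bar f]$, then
\[
\Delta(\K(\eta,\J))=a_0\Delta(\K)+a_1W(\eta)+\bar a_1W(\bar\eta)+a_2W(\eta\cup\bar\eta).
\]
Here $f,\bar f$ are replaced by $f_n,\bar f_n$, and $\bar\eta$ is a reversed $0$-framed parallel of $\eta$.
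\end{Proposition}

When $n=0$, put $v=2-c-\bar c$. By \eqref{eq:ids} and \eqref{eq:31}, the trefoil acts as $1+3v$, and the following polynomials act as indicated:
\begin{equation}\label{eq:zero}
w(w-2)\mapsto6v,\qquad w(w-8)\mapsto-6z,\qquad w^2\mapsto8v+2z.
\end{equation}
Also $z^2=0$, because $z$ is killed by $c-1$ and $\bar c-1$ and lies in the ideal they generate.

\section{Additive modifications of an unknot}\label{sec:switch}

\subsection{Two switches}
A \emph{switch} is a ball containing a tangle, together with a pure braid $\beta$ on some strands of the tangle and one extra strand, the \emph{slot}. Let $\eta_0\subset S^3\setminus\K$ be an unknot that meets the ball in this tangle. Close the slot to a small circle. A band $\alpha$ from $\eta_0$ to this circle pulls a finger of $\eta_0$ through the slot, and we may then insert a power of $\beta$.

Take disjoint bands $\alpha_j$, with slots placed one above another, and insert $\beta^{n_j}$ in the $j$-th slot. Call the resulting curve $\eta(\alpha_j;n_j)$.

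\emph{The first switch.} The ball contains two upward strands, with the top of the first joined to the bottom of the second by a short arc. The slot is upward, and $\beta=(\sigma_1\sigma_2)^6$. The curve $\eta_0$ lies in a ball missing $\K$.

\emph{The second switch.} The ball contains strands $1,2,3,4$, oriented up, down, down, up. Strands $3$ and $4$ are joined by a cup at the bottom. The slot is downward. Let $x$ take strand $4$ around strands $1,2,3$, and let $r$ be the full twist of strand $4$ with the slot. Put $r_k=x^krx^{-k}$ and $\beta=(r_0r_1r_2)^2$.

For the second switch we choose $\eta_0$ in a thin solid torus around a meridian of $\K$, as follows. Close strands $1$ and $2$ into parallel $0$-framed meridians. Join the tops of $3$ and $4$ by an arc of any prescribed winding number $n$ that clasps each of these meridians once, so that in $S^3$ we get a chain of three unknots. Replacing both clasps $\sigma^2$ by $\sigma^{-1}$ gives an unknot $\eta_0$. Since $\sigma^3=1+3N$, this replacement does not change $W$ modulo $3$, whatever is inserted elsewhere. We always compute with the chain.

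\begin{Lemma}\label{lem:add}
We have $W(\eta(\alpha_j;n_j))=W(\eta_0)+\sum n_jY(\alpha_j)$, exactly for the first switch and modulo $3$ for the second. Here $Y(\alpha)$ is obtained by using the single band $\alpha$ and inserting the following operator.
\begin{enumerate}
\item For the first switch it is $12N$, between the slot and the strand through the ball.
\item For the second switch it is $(1-\Theta^2)Z$, where $\Theta$ is the full twist on strands $1$ to $4$ and $Z$ is the cup-cap between strand $4$ and the slot.
\end{enumerate}
In both cases, closing the slot without a band gives zero.
\end{Lemma}
\begin{proof}
We treat the second switch in Appendix~\ref{app:switch}. For the first, the braid relation says that
\[
D=N_1N_2N_1+N_1=N_2N_1N_2+N_2.
\]
Over $\mathbb Q$, the Hecke algebra on three strands is the product of a $2\times2$ matrix algebra and $\mathbb Q[N]/(N^2)$. In the first factor $\beta=1$ and $D=0$. In the second $\beta=1+12N$ and $D=N$. Thus $\beta=1+12D$.

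The element $D$ is both a left and a right multiple of $N_1$, and $N_1^2=0$. So the product of the copies of $D$ in any two slots vanishes. Fingers with no insertion retract, which proves additivity. Finally $D\sigma_1=D$, so the short arc closes the first strand, and this turns $D$ into $N_2$.
\end{proof}

Suppose that $\alpha'$ is obtained from $\alpha$ by crossing changes with $\K$. In $S^3$ the two bands may be taken parallel and attached to adjacent slots. Inserting $\beta$ in one slot and $\beta^{-1}$ in the other then leaves $\eta_0$ unknotted. The same holds for any number of such pairs at once.

We call an element \emph{realizable} if it lies in the group generated by these differences $Y(\alpha)-Y(\alpha')$. If $g$ is realizable, there is an \emph{unknot} $\eta$ with $W(\eta)=W(\eta_0)+g$, modulo $3$ in the case of the second switch.

\subsection{Changing the closure}
The \emph{core} $C$ of a switch is the ball with the slot circle, together with the two meridians in the second case. The rest of the curve is one arc $A$.

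Let $A'$ be any oriented tangle outside $\K\cup C$ that consists of an arc with the same ends as $A$ and some closed components. For a band $\alpha$ from this arc to the slot, define $Y(A',\alpha)$ as before. Suppose $A'$ has the same winding number as $A$. After adding small circles around the two meridians, which does not change $Y$, the cycle $A'-A$ bounds a connected oriented surface $\Sigma$ in the complement of $\K\cup C$.

\begin{Lemma}\label{lem:band}
Let $b=1-\chi(\Sigma)$. Suppose that crossing changes between $\K$ and a spine of $\Sigma\cup\alpha$, away from $C\cup A$, turn $(A',\alpha)$ into $(A'',\alpha'')$. Then $4^b\bigl(Y(A',\alpha)-Y(A'',\alpha'')\bigr)$ is realizable.
\end{Lemma}
\begin{proof}
We show that $4^bY(A',\alpha)$ is an integer combination of terms $Y(A,\alpha_j)$, using only skein relations in a neighborhood of $C\cup\Sigma\cup\alpha$. The same combination is then valid after the crossing changes, and the lemma follows by subtraction.

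Consider a strand passing once around a band. This operator is $x=\sigma r\sigma$, where $\sigma$ crosses the strand with the parallel edge of the band. Let $E$ be the tangle that cuts the band. Since $E\sigma^kE=E$,
\begin{equation}\label{eq:local}
(x+1)^2=4(E-NEN)=-4(\sigma E\sigma-\sigma E-E\sigma).
\end{equation}
In $\sigma E\sigma$, both halves of the band are attached to the strand. In the other two terms, one half is attached and the other retracts.

Let $A_2$ be obtained from a tangle $A_1$ by a band move along $\gamma$, running from $p_0$ to $p_1$. Let $\alpha$ be a band to the slot that starts next to $p_1$, on either side of $\gamma$. Join $\gamma$ to $\alpha$ by passing $k$ times around the strand at $p_1$. This gives bands $\alpha_k$ that start at $p_0$. By \eqref{eq:local} and the last statement of Lemma~\ref{lem:add},
\[
4Y(A_2,\alpha)=4Y(A_1,\alpha)-Y(A_1,\alpha_0)-2Y(A_1,\alpha_1)-Y(A_1,\alpha_2).
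\]
By sliding its foot, any band that starts on a component meeting $\gamma$ can be put in this position.

Now decompose $\Sigma$ into $b$ band moves. Each move either splits a circle off the current arc, or merges the circle just split off back into the arc. So both ends of each move lie on components that meet the previous one. The claim follows by induction.
\end{proof}

\section{Realization in a concordance class}\label{sec:open}

\begin{Proposition}\label{prop:exact}
There is an integer $a$ with the following property. For every knot $\K$ there is $k$ such that $3\cdot2^awh$ is realizable with the first switch for every $h$ in the ideal $(\Delta(\K),2^k)$ of $\Lambda$.
\end{Proposition}
\begin{proof}
Crossing changes with $\K$ move the entire configuration into a ball, where $Y=0$. So Lemma~\ref{lem:band} shows that $4^bY(A',\alpha)$ itself is realizable.

Let $L_1,L_2$ have winding number zero and differ by an oriented band move. After an isotopy they are closures of $1$ and $\sigma$, so $W(L_1)-W(L_2)$ is a closure of $\pm N$. Since $N\sigma=N$, we may use whichever closure has both strands on one component. Hence $12(W(L_1)-W(L_2))=\pm Y(A',\alpha)$. Here $\alpha$ is short, $A'$ is one of the two links cut open, and we can take $\Sigma$ to be a Seifert surface for that link.

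A Seifert surface for a link $L$ in $S^3\setminus\K$ gives a sequence of band moves from $L$ to a trivial circle. Therefore $12\cdot4^b(W(L)-\Delta(\K))$ is realizable, where $b$ depends only on the Euler characteristic of the surface.

The elements in Lemma~\ref{lem:spiral} are combinations of links that bound at most two annuli, with coefficients summing to zero. So $3\cdot2^aw\Lambda\Delta(\K)$ is realizable for a universal $a$.

Next, combine the links of Lemma~\ref{lem:cut} with spirals of value $wg$, where $g\in\Lambda$. Add an adjoint longitude as in Lemma~\ref{lem:long}. Inside the longitude, add spirals of value $g'\in\Z+w\Lambda$ around $\K$ alone. The result has
\[
W=2\cdot8^m\,w\,g'\,\Tr(w^{2m}g).
\]
Its coefficients sum to zero, and its Euler characteristics are bounded in terms of $m$. By Lemma~\ref{lem:trace} and \eqref{eq:sub}, these values span a group containing $2^jw\Lambda$ for some $j$.
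\end{proof}

\begin{Lemma}\label{lem:comp}
There is a ribbon knot $\J_0$ with $\Delta(\J_0)=1\pm2^i3^jw(w-2)$ for some $i,j$.
\end{Lemma}
\begin{proof}
Apply Proposition~\ref{prop:exact} to $\U$ and use the trefoil as companion. This gives a knot $\J$ with $\Delta(\J)=1+M w(w-8)$, where $M=9\cdot2^{a+1}$. By \eqref{eq:zero}, the ribbon knot $\J\#{-\J}$ acts as $1-12Mz$ along curves of winding number zero.

Let $\eta$ be the Whitehead curve for $\U$. By \eqref{eq:skein}, $W(\eta)=2e\bar e-1$, so inserting $v$ along $\eta$ gives $-4w$. Cutting the band through $\eta$ gives a Hopf link, so inserting $z$ gives $8w^2$. Thus the Whitehead double of $\J\#{-\J}$ has $\Delta=1-96Mw^2$. By \eqref{eq:zero}, doubling again gives $1-1536Mw(w-2)$. Both doubles are ribbon.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Along curves of winding number zero, $\J_0$ acts as $1+bv$ with $b=\pm2^{i+1}3^{j+1}$. If $g\in\Lambda$ is realizable with the first switch, the corresponding unknot $\eta$ gives
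\[
\K(\eta,\J_0)\ge\K,\qquad\Delta(\K(\eta,\J_0))=\Delta(\K)-2bg.
\]
Now apply Proposition~\ref{prop:exact}. If $\Delta(\K)\equiv1\pmod2$, then $(\Delta(\K),2^k)=\Lambda$, so the exponent does not depend on $\K$.
\end{proof}

\section{Congruences and the prime 2}\label{sec:two}

Set
\[
\fb=(2,u+w),\qquad\m=(3,u-w,w(w+1)).
\]
Then $\fa=\fb\cap\m$. The prime ideal $\fb$ consists of the polynomials that vanish modulo $2$ when $X_1=X_2$. The ideal $\m$ cuts out the points $(u,w)=(0,0)$ and $(-1,-1)$ over $\mathbb F_3$. These are the common zeros of $\pi$ and $\tau$ in characteristic $3$.

\subsection{The loop expansion}
In this section all knots have Alexander polynomial one. By \cite[Sections~1.5--1.7]{FZ} there is a series
\[
\mathcal Z=1+\sum_{k\ge1}P_k(q-1)^k,\qquad P_k\in\Lambda,
\]
whose value at $(X_1,X_2)=(q^{i+1},q^{j+1})$ is the reduced $\mathfrak{sl}_3$ invariant $J_{i,j}(q)$ of highest weight $(i,j)$. It is the image of the rational Kontsevich integral \cite{GKr} under the $\mathfrak{sl}_3$ weight system, with $q=e^\hbar$. The following higher rank form of a theorem of Willetts \cite{Wil} is proved in Appendix~\ref{app:trace}.

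\begin{Lemma}\label{lem:minus}
$\Delta=1+\sum_{k\ge1}(-2)^kP_k$, where the sum converges $2$-adically.
\end{Lemma}

\begin{Lemma}\label{lem:wall}
$P_1$ and $P_2$ lie in $\fb$.
\end{Lemma}
\begin{proof}
The congruence of Morton and Ryder between HOMFLY and Kauffman satellite invariants \cite{MR}, specialized to $\mathfrak{sl}_3$ and $\mathfrak{sp}_2$, says that $J_{i,i}(q)\equiv J_i(q^4)\pmod2$. Here $J_i$ is the reduced $(i+1)$-dimensional colored Jones polynomial.

Let $\mathcal Z_2(X;q)=1+O(q-1)$ be the corresponding integral series for $\mathfrak{sl}_2$ \cite{FZ}. Modulo $2$, the series $\mathcal Z(X,X;q)$ and $\mathcal Z_2(X^4;q^4)$ agree at $X=q^{i+1}$ for every $i\ge0$. So they are equal. Finally, $q^4-1\equiv(q-1)^4$.
\end{proof}

\begin{Proposition}\label{prop:nec}
If $\Ap(\K)=1$, then $\Delta(\K)\in1+2w\fa$.
\end{Proposition}
\begin{proof}
The difference $\Delta-1$ is divisible by $w$, and by the two lemmas it lies in $2\fb$. Since $\fb$ is prime and $w\notin\fb$, it lies in $2w\fb$. It remains to show that $(\Delta-1)/w$ vanishes at both points of $\m$.

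At $q_0=e^{\pi i/3}$, the reduced fundamental $\mathfrak{sl}_3$ invariant of a link is determined by its number of components and the rank of the first homology modulo $2$ of its triple branched cover \cite{LM}. Applied to $\K$, this gives $J_{1,0}(q_0)=1$. The $0$-framed antiparallel $2$-cable of $\K$ has the same Seifert matrix as the $2$-component unlink, so also $J_{1,1}(q_0)=1$. Thus $J_{1,0}-1$ and $J_{1,1}-1$ are divisible by $q^2-q+1$, which equals $3$ at $q=-1$.

The adjoint module at $\zeta$ is $V(\rho)$, for which $(u,w)=(-16,8)$. Hence $\Delta(-16,8)=J_{1,1}(-1)\equiv1\pmod3$. This settles the point $(-1,-1)$.

At $(X_1,X_2)=(q,q)$ and $(q^2,q)$, both $u$ and $w$ vanish to second order at $q=-1$. The leading terms of $w$ are $2(q+1)^2$ and $-6(q+1)^2$, respectively. Let $b$ be the coefficient of $w$ in $\Delta$. The coefficient of $u$ is zero. Re-expanding $\mathcal Z$ at $q=-1$ and using $J_{0,0}=1$, we get
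\[
J_{1,0}=1-8b(q+1)^2+O\bigl((q+1)^3\bigr).
\]
Therefore $3$ divides $b$, which settles the point $(0,0)$.
\end{proof}

\subsection{Realization modulo powers of 2}
\begin{Proposition}\label{prop:two}
For every $k$, each element of $1+2w\fb$ is congruent modulo $2^k$ to the invariant of a ribbon knot with Alexander polynomial one.
\end{Proposition}
\begin{proof}
For a monomial $m$ in the $X_i$, let $T(m)$ be the sum of its twelve images under permutations and inversion. The theta graph whose beads are given by the exponents of $m$ has weight
\[
L(m)=T(m)+\sum_iT(m)(X_i,X_i^{-1},1).
\]
The first term comes from triples of roots with sum zero. The others come from two opposite roots and a Cartan element, and they are even. Replacing a vertex by a triangle multiplies the weight by $\pm3$.

Take either graph and cut one edge. Embed it as a clasper whose two leaves are meridians of the bands of a standard genus one Seifert surface of $\U$. Let the edges pass through the surface according to $m$. Surgery gives a knot with Alexander polynomial one.

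This knot is ribbon. For the theta graph this is \cite[Remark~2.2]{GT}. For both graphs it follows from \cite[Lemma~2.1 and Remark~2.3]{GL}, whose argument needs only that the clasper has a loop and that its leaves bound disjoint discs in $S^3$ missing the clasper.

By \cite[Theorem~4]{GR}, the leading term of its rational Kontsevich integral is the contraction of the clasper. The leaves have equivariant linking number $t-1$. So the theta graph gives $P_1=\pm(L(X_1m)-L(m))$, and the other graph gives $P_1=0$ and $P_2=\pm3(L(X_1m)-L(m))$. Taking connected sums and mirror images, we may replace $L(X_1m)-L(m)$ by $L(m)-L(1)$ for any $m$.

It suffices to generate each quotient of the filtration
\[
1+2w\fb\ \supset\ 1+4w\Lambda\ \supset\ 1+4w\fb\ \supset\ 1+8w\Lambda\ \supset\ 1+16w\Lambda\ \supset\cdots.
\]
Modulo $2$, $T$ is antisymmetrization for the Weyl group of $G_2$ acting on its weight lattice. By the Weyl character formula, its image is $\Lambda$ times the Weyl denominator, which is $w(u+w)$ modulo $2$. By Lemma~\ref{lem:minus}, the two graphs therefore generate the first and third quotients.

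For the second quotient take $m=X_1^j$, and put $S_j=\sum_i(X_i^j+X_i^{-j})$. Then $L(m)-L(1)=6(S_j-6)$. By Lemma~\ref{lem:wall}, the resulting knot has $\Delta\equiv1+4S_j$ modulo $4\fb$. Modulo $\fb$ we have $S_j=X_1^{2j}+X_1^{-2j}$ and $w=S_1$, so the $S_j$ span $w\mathbb F_2[w]$, as required.

The remaining quotients are obtained by squaring.
\end{proof}

\section{Realization at the prime 3}\label{sec:three}

In this section we work modulo $3$ and use the second switch, with $\eta_0$ of winding number $n$. The next lemma is proved in Appendix~\ref{app:switch}.

\begin{Lemma}\label{lem:clos}
Let $L$ be a link outside the solid torus containing $\eta_0$. If $L$ has winding number $n+2$, then $\pm\bar fw\,W(L)$ is of the form $Y(A',\alpha)$, where $A'$ is the union of $L$ with a fixed tangle in that solid torus. If $L$ has winding number $n-2$, the same holds for $\pm fw\,W(L)$.
\end{Lemma}

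\subsection{An ideal of finite colength}
Let $I=(\pi,\tau)^3\subset\Lambda/3$. This ideal contains a power of $\m$.

\begin{Proposition}\label{prop:ideal}
Let $\K$ be any knot, and let $g\in wI$.
\begin{enumerate}
\item For $n=0$ there is an unknot $\eta$ of winding number zero with $W(\eta)+W(\bar\eta)\equiv W(\eta_0)+W(\bar\eta_0)+g\pmod3$.
\item For $n=1$ put $\mathcal B=\U(\eta_0,\mathsf{11_{n42}})$. For every $k$ there is an unknot $\eta$ such that $\Delta(\K(\eta,\mathsf{11_{n42}}))$ is congruent to $\Delta(\K)\Delta(\mathcal B)+g$ modulo $3$, and to $\Delta(\K)\Delta(\mathcal B)$ modulo $2^k$.
\end{enumerate}
\end{Proposition}
\begin{proof}
By \eqref{eq:wind} we have $w\in\LL_3$, $fw\in\LL_{-1}\cap\LL_2$ and $\bar f^2w^2\in\LL_2$. Using these in Lemma~\ref{lem:clos}, we obtain closures whose value is $\pm\mu$ times a power of $w$. Here $\mu\in\{\bar f,f^2\}$ if $n=1$, and $\mu\in\{\pi,\bar f^3\}$ if $n=0$.

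Add the links of Lemma~\ref{lem:cut}, and a combination $Q$ of spirals with value $w\varphi$, where $\varphi\in(\pi,\tau)\Lambda$. Then add an adjoint longitude, and inside it spirals of value $g'\in\Z+w\Lambda$. By Lemma~\ref{lem:long}, the resulting combination of terms $Y(A',\alpha)$ is
\[
\pm\,\mu\,w\,g'\,\Tr(w^m\varphi),
\]
where $m$ does not depend on $\varphi$ or $g'$.

The links in $Q$ bound surfaces in their own solid torus. So in Lemma~\ref{lem:band} we may pull $\K$ out through that solid torus. Afterwards $Q$ encircles no strand of $\K$. It then acts as zero, by Lemma~\ref{lem:bundle} and $f_0=3$. Hence the displayed elements are realizable. By Lemma~\ref{lem:trace} and \eqref{eq:sub}, they span $\mu w(\pi,\tau)\Lambda$.

For $n=0$, the elements $\mu+\bar\mu$ are $2\pi$ and $\tau$. This proves (1).

For $n=1$, we use \eqref{eq:KT} and Proposition~\ref{prop:sat}. A change $\delta$ in $W(\eta)$ changes $\Delta$ by $-\bar f^2\delta-f^2\bar\delta$. The two choices of $\mu$ give the factors $\tau$ and $2\pi^2$. Since $\K(\eta_0,\mathsf{11_{n42}})=\K\#\mathcal B$, the congruence modulo $3$ follows.

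Finally, the exponents $n_j$ matter only modulo $3$, so we choose them divisible by $2^k$. By \eqref{eq:skein}, every pure braid acts as the identity modulo $2$. So its $2^k$-th power acts as the identity modulo $2^k$. This applies to $\beta$ and to its $2$-cable, which gives the congruence modulo $2^k$.
\end{proof}

\subsection{The finite quotient}
We will use the fact that every link is a combination, over $\Z[1/2]$ and with coefficients summing to $1$, of curves that are unknotted in $S^3$ and have the same winding number. Indeed, \eqref{eq:skein} first reduces to unlinks. Read as $L_0=(L_++L_-)/2$, it then merges their components.

\begin{Lemma}\label{lem:ratio}
Fix $j\ge1$. Modulo $(3,\m^j)$, the ratios of the polynomials $\Delta(\U(\eta,\mathsf{5_2}))$, for unknots $\eta$ of winding number one, generate the group $1+w\m$.
\end{Lemma}
\begin{proof}
By \eqref{eq:52}, $\Delta(\U(\eta,\mathsf{5_2}))=1-fW(\eta)-\bar fW(\bar\eta)$. These polynomials are units modulo $\m$. By \eqref{eq:wind}, their differences lie in $w\m$.

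The differences of the $W(\eta)$ span a space containing $we\Lambda$ and $w\bar e^2(\Z+w\Lambda)$. We have $fe+\bar f\bar e=u-w$, and $f\bar e^2+\bar fe^2\equiv-w(w+1)$ modulo $u-w$. So the differences of the polynomials span $w\m$. Thus the ratios generate $1+w\m$ modulo $w^2\m^2$.

Next apply Lemma~\ref{lem:clos} with $e^3,w\in\LL_3$ and $\bar e\in\LL_{-1}$, and add spirals $Q$ with value in $w\Lambda$. Pulling $\U$ out through $Q$ again gives zero. So $w^2\Lambda$ times each of $\bar fe^3$, $\bar fw$ and $f\bar e$ is realizable. The resulting changes in $\Delta$ form the ideal
\[
w^2\bigl(\pi s,\ \pi w,\ f^2\bar e+\bar f^2e\bigr).
\]
At each point of $\m$, one of $s$ and $w$ is a unit. Moreover $f^2\bar e+\bar f^2e=\pi+w(u-w)$ and $\pi=w^2-u-w$. The quotient of $\Lambda/3$ by $(\pi,w(u-w))$ is $\mathbb F_3[w]/(w^2(w+1))$, in which $\m^2=0$. So every element of $1+w^2\m^2$ is a ratio.
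\end{proof}

These satellites have Alexander polynomial $2t-3+2t^{-1}$. We now remove it.

\begin{Lemma}\label{lem:untie}
Fix $j\ge1$. There is a knot $\K_0$ with the following property. For every $\eta$ as above, $\Delta(\U(\eta,\mathsf{5_2}))\Delta(\K_0)$ is congruent modulo $(3,\m^j)$ to the invariant of a knot with Alexander polynomial one.
\end{Lemma}
\begin{proof}
Consider the full twist on a bundle of winding number $0$ or $1$, normalized by the framing. On a highest weight vector it acts by a sign times a monomial in the $X_i$. At both points of $\m$ we have $X_i=\pm1$, so its square acts trivially on every simple subquotient.

The twist is natural, and the restricted quantum group has finite Loewy length over the finite rings in question. So this square is unipotent, of degree bounded independently of the bundle. Hence there is $M=2\cdot3^k$ such that $M$ full twists along any unknot of winding number $0$ or $1$ preserve $\Delta$ modulo $(3,\m^j)$.

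Two full twists along a suitable null-homologous unknot $\gamma_1$ untie $\mathsf{5_2}$. The effect of such twisting on the Alexander polynomial depends only on the equivariant self-linking number $\mathrm{sl}(\gamma_1)\in\mathbb Q(t)$. Since $M\equiv2\pmod4$, the polynomial $2t-3+2t^{-1}$ is a unit modulo $(M,t^M-1)$. So in the Alexander module of $\mathsf{5_2}$ we can write
\[
[\gamma_1]=(t^M-1)[c_1]+M(1-t)[c_2],
\]
where $c_1\cup c_2$ is an unlink in $S^3$.

Join a small circle by parallel bands to two oppositely oriented copies of $c_1$, and likewise to two oppositely oriented meridians. The resulting curve $\gamma'$ is trivial in the knot exterior. Now wind the band leading to one copy of $c_1$ around the knot $M$ times. Wind the band leading to one of the meridians $M$ times along $c_2$. With suitable signs and base paths, the new curve $\gamma''$ has class $[\gamma_1]$.

These windings are produced by $\pm M$ full twists along three circles. One encloses the first band and a strand of the knot. One encloses the second band and the strands through $c_2$. The third is $c_2$. These circles form an unlink with $\gamma'$.

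The difference $\mathrm{sl}(\gamma_1)-\mathrm{sl}(\gamma'')$ is a symmetric Laurent polynomial vanishing at $1$. So it equals $\mathrm{sl}(\gamma_0)$ for some null-homologous unknot $\gamma_0$ in the complement of $\U$ \cite{Rolfsen}. Let $\K_0$ be the result of two twists along $\gamma_0$.

The exterior of $\U(\eta,\mathsf{5_2})$ contains the exterior of $\mathsf{5_2}$. Place $\gamma''$ there, and place $\gamma_0$ in a small ball meeting the knot in a trivial arc. Two twists along their band sum give a knot with Alexander polynomial one. By the choice of $M$, replacing $\gamma''$ by $\gamma'$ preserves its invariant modulo $(3,\m^j)$. After this replacement the knot is $\U(\eta,\mathsf{5_2})\#\K_0$.
\end{proof}

\begin{Proposition}\label{prop:finite}
For every $j$, each element of $1+w\m$ is congruent modulo $(3,\m^j)$ to the invariant of a ribbon knot with Alexander polynomial one.
\end{Proposition}
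\begin{proof}
The image of $1+w\m$ is a finite $3$-group. By Proposition~\ref{prop:nec}, the invariants of knots with Alexander polynomial one form a submonoid of it, and hence a subgroup. By Lemmas~\ref{lem:ratio} and~\ref{lem:untie}, this subgroup is the whole group. Each element is a square, so it is attained by a ribbon knot $\J\#{-\J}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:end}

Clearly (2) implies (1), and (1) implies (3) by Proposition~\ref{prop:nec}. Assume (3). Let $k$ be the uniform exponent of Theorem~\ref{thm:open}. It suffices to find $\K'\ge\K$ with $\Ap(\K')=1$ and $\Delta(\K')\equiv P\pmod{6^k}$. All knots constructed below have Alexander polynomial one.

\emph{Modulo $2^k$ and $3$.} By the Artin--Rees lemma, choose $j$ so that $\m^j\cap(w)\subset wI$ in $\Lambda/3$. The image of $1+2w\fa$ modulo $2^k$ is a group whose exponent is a power of $2$. Its image modulo $(3,\m^j)$ is a finite $3$-group.

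Use Propositions~\ref{prop:two} and~\ref{prop:finite}, and take connected sums of suitable powers. This gives a ribbon knot $\J$ with $\Delta(\J)\Delta(\K)\Delta(\mathcal B)\equiv P$ in both quotients. Apply Proposition~\ref{prop:ideal}(2) to $\K\#\J$. Since $\mathsf{11_{n42}}$ is ribbon, we get $\K_1\ge\K$ with $\Delta(\K_1)\equiv P\pmod{3\cdot2^k}$.

\emph{Higher powers of $3$.} Suppose that $\K_i\ge\K$ and $\Delta(\K_i)\equiv P\pmod{3^i2^k}$, where $i\ge1$. Let $\J_i$ be the connected sum of $2^k3^{i-1}$ copies of $\mathsf{3_1}\#{-\mathsf{3_1}}$. Along curves of winding number zero it acts as $(1+3v)^{2^{k+1}3^{i-1}}$. This operator is $1\pm3^iv$ modulo $3^{i+1}$. It is $1$ modulo $2^k$, because $v^2\equiv0\pmod2$.

Consider the ribbon knots $\U(\eta,\J_i)$, for unknots $\eta$ of winding number zero. Modulo $3$, the elements $W(\eta)-1$ span a space containing $w\Lambda$, by Lemma~\ref{lem:spiral}. So connected sums of these knots realize every $1+3^iwh$ with $h\in\Lambda$ modulo $3^{i+1}$, and they are trivial modulo $2^k$.

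Connected sum with such a knot changes $\Delta(\K_i)$ by $3^iwh\Delta(\K_i)$. Now tie in $\J_i$ along a curve given by Proposition~\ref{prop:ideal}(1). Modulo $3^{i+1}$, this adds a fixed multiple of $3^iw\Delta(\K_i)$ and an arbitrary element of $3^iwI$. Since $\Delta(\K_i)$ is a unit modulo $I$, the two steps together realize every change in $3^iw\Lambda$. We obtain $\K_{i+1}\ge\K_i$ with $\Delta(\K_{i+1})\equiv P\pmod{3^{i+1}2^k}$.

Finally $P-\Delta(\K_k)\in6^kw\Lambda$, and Theorem~\ref{thm:open} completes the proof.\qed

\appendix

\section{Proofs of Lemmas~\ref{lem:add}(2) and~\ref{lem:clos}}\label{app:switch}

We work modulo $3$. Let $B$ be the bundle of strands $1,2,3$, with loop $c$, and let $x$ take strand $4$ around $B$. Lemma~\ref{lem:bundle}(2) gives $\bar c=c^2$ and $c^4=c$. Let $\psi$ be the bottom tangle, consisting of strands $1,2$ and the cup. Let $E$ and $r'=2E-1$ act on strands $1,2$ below $\psi$.

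\emph{The bottom tangle.} By \eqref{eq:skein}, the loop around all four strands is $2x-c$. In the same way, the loop around strands $1,2$ is $2r'-1=E$. Hence $(2x-c)\psi=\psi E$. On $\psi E$ both $x$ and $c$ act as $1$. It follows that $x\psi=c\psi r'$, and so $x^2\psi=c^2\psi$.

If $\Theta_B$ is the full twist of $B$, then $x=\Theta\Theta_B^{-1}$ and $\Theta\psi=\psi r'$. Thus $\Theta_B^{-2}\psi=c^2\psi$. Straightening the cup gives $\Theta_B^{-2}=c^2$. So $c$ is invertible and $c^3=1$. For $\xi=x/c$, Lemma~\ref{lem:bundle}(3) now yields
\begin{equation}\label{eq:xi}
\xi\psi=\psi r',\qquad\xi^2=\Theta^2,\qquad(\xi-1)^2(\xi+1)=0.
\end{equation}

\emph{The braid.} Write $Z=b_0b_0^*$, where $b_0$ is the cup and $b_0^*$ is the cap between strand $4$ and the slot. Put $b_k=\xi^kb_0$ and $b_k^*=b_0^*\xi^{-k}$, so that $r_k=2b_kb_k^*-1$. The closure of $x^k$ is $c^k$ for $|k|\le2$. Hence $b_k^*b_l=1$ for $0\le k,l\le2$.

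Set $\phi_k=b_k-b_0$ and $d=b_0-b_1+b_2$, and define $\phi_k^*$ and $d^*$ likewise. Multiplying out gives
\[
r_0r_1r_2=(2dd^*-1)-2\Omega,\qquad\Omega=\phi_1\phi_2^*-\phi_2\phi_1^*.
\]
We have $d^*d=1$, $\Omega d=0$, $d^*\Omega=0$ and $\Omega^2=0$. Therefore
\[
\beta=1+4\Omega=1+(\xi-1)Z(\xi^{-2}-1)-(\xi^2-1)Z(\xi^{-1}-1).
\]
By \eqref{eq:xi}, $(\xi^{-2}-1)\psi=0$ and $(\xi^{-1}-1)\psi=\psi(1-E)$. Also $(\xi^2-1)Z\psi E=0$, since capping strands $1,2$ reduces $B$ to a single strand, for which $\xi^2=r^2=1$. So
\[
\beta\psi=\psi+(1-\Theta^2)Z\psi.
\]
The new term is a multiple of $\xi^2-1$. By \eqref{eq:xi}, it is killed by $\xi^{-1}-1$ and by $\xi^{-2}-1$. It is therefore fixed by the copy of $\beta$ in every slot. This proves additivity. Closing the slot gives $(1-\xi^2)\psi=0$, which completes the proof of Lemma~\ref{lem:add}.

\emph{The closures.} The tangle $Z$ leads the bottoms of strands $3$ and $4$ to the slot. With a short band and a suitable $A'$, we obtain any closure of $1-\Theta^2$ in which strands $1,2$ close into the fixed meridians and strands $3,4$ each close on themselves. Extra closed components are allowed. Adding two loops around $B$ replaces $\Theta^2-1$ by $x^2-c^2$.

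Close $B$ into three parallel meridians, and close strand $4$ separately. The operator $x^2-c^2$ makes sense for any bundle $B$ of parallel meridians. By Lemma~\ref{lem:bundle}(2), applied to these meridians, its closure depends $\Z[f,\bar f]$-linearly on the class of $B$ in $R$. In our case this class is
\[
e\bar e^2=\bar fe-2f+4\bar e.
\]
The operator $x^2-c^2$ is zero for the empty bundle. For one downward strand it is $r^2-1=0$. For one upward strand it is $\sigma^4-1=4N$. So the closure equals $4\bar f$ times a closure of $N$, in which one strand is a meridian.

Close strand $4$ into an oppositely oriented meridian, placed so that one of $\sigma^{\pm1}$ joins the two meridians into a trivial circle. Then the closure of $N$ is $\pm(e\bar e-1)=\pm w$. We obtain the value $\pm\bar fw$, with total winding number $-2$.

The full twist $\Theta$ is central. So we may instead take $B$ to consist of strands $1,2,4$, and reverse all orientations in the argument. This gives $\pm fw$, with total winding number $2$. Adding $L$ proves Lemma~\ref{lem:clos}.\qed

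\section{Proof of Lemma~\ref{lem:minus}}\label{app:trace}

By \cite[Sections~1.5--1.7]{FZ}, the $2$-adic value of $\mathcal Z$ at $q=-1$ is a Laurent polynomial, computed as follows. Present $\K$ as a closed braid, and let the braid act on infinite-dimensional Verma modules at $\zeta$. Fix the highest weight vector on one strand. Take the quantum trace over the other strands, with a formal variable recording the grading. The result is a rational function, and one sets the formal variable equal to $1$.

Identify the Verma module with the negative part $U^-$ of the Kac--De~Concini quantum group, which is a braided Hopf algebra. The braiding of Verma modules is then a composite of the product, the coproduct, the antipode and diagonal maps \cite[Section~3]{GK}.

At $\zeta$, the squares $F_\alpha^2$ of the three root vectors are central up to sign and generate a Hopf subalgebra \cite{DCP}. The ideal $\mathcal I$ that they generate has quotient $V(\lambda)$. All the maps above preserve the $\mathcal I$-adic filtration, so the trace can be computed on the associated graded Hopf algebra.

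This algebra is the tensor product of $U^-/\mathcal I$ with a polynomial algebra on three primitive generators. Those generators braid symmetrically with everything, so the trace factors. The first factor gives $\Delta(\K)$. On the second factor, the braid acts by the symmetric algebra of three Burau representations with parameters $X_i^{\pm2}$. The identity $\sum_k\operatorname{tr}\operatorname{Sym}^k(T)\,t^k=\det(1-tT)^{-1}$ shows that it contributes $\prod_i\Ap(\K)(X_i^2)^{-1}=1$, up to a signed monomial.

Both $\Delta(\K)$ and the value of $\mathcal Z$ lie in $\Lambda$ and equal $1$ at $u=w=0$. So this monomial is $1$.\qed

\end{document}
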